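\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\maj}{maj}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Single-Exponential and Subexponential Algorithms for Maximum Agreement Forests of Many Multifurcating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum agreement forests (MAFs) of any number of rooted or unrooted trees with soft multifurcations. For every $\varepsilon>0$, we reduce the search for an agreement forest with $k$ components to $2^{\varepsilon k}$ times polynomially many instances of 3-SAT with $O_\varepsilon(k)$ variables each. This gives an unconditional algorithm with running time $2^{O(k)}$ times a polynomial, whatever the number of trees and their degrees. It also shows that the problem can be solved in time $2^{o(k)}$ times a polynomial if and only if 3-SAT can be solved in subexponential time. Given the recently reported subexponential algorithms for 3-SAT, MAFs, the rooted subtree prune-and-regraft distance and the tree bisection and reconnection distance can thus be computed in subexponential parameterized time.
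\end{abstract}

\section{Introduction}

Different genes of the same organisms often support different phylogenetic trees, for example because of lateral gene transfer. An \emph{agreement forest} divides the taxa into groups on which all trees tell the same story, and a \emph{maximum agreement forest} (MAF) does so with the fewest groups. For two binary trees, the number of groups minus one is the subtree prune-and-regraft (SPR) distance in the rooted case~\cite{BS} and the tree bisection and reconnection (TBR) distance in the unrooted case~\cite{AS}.

Computing an MAF is NP-hard~\cite{HJWZ,BS}, and much work has gone into lowering the base $c$ in running times $c^kn^{O(1)}$, where $k$ is the size of the forest and $n$ is the number of taxa. For two rooted binary trees, the base fell from $4$~\cite{BMS} to $2.42$~\cite{WBZbin}, $2.344$~\cite{CFW}, $2.3391$~\cite{MCKM} and, very recently, to any constant above the golden ratio~\cite{Shi26}. For two unrooted binary trees, it stands at $2.846$~\cite{MCKM}. How small the base can be has remained open.

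Real data sets contain many trees, and these have multifurcations wherever the data do not determine the branching order. Such multifurcations are called \emph{soft}, and an agreement forest may resolve them as it pleases. For two rooted trees with soft multifurcations, van Iersel et al.~\cite{IKLS} achieved base $4$, and Whidden, Beiko and Zeh~\cite{WBZ} achieved base $2.42$. For many rooted trees, Shi et al.~\cite{Shi18} achieved base $2.42$ when multifurcations are \emph{hard}, that is, may not be resolved. A polynomial kernel is known for many binary trees~\cite{KMI}. We know of no fixed-parameter algorithm for arbitrarily many trees with soft multifurcations.

In this paper, we solve this most general version, for $t$ rooted or $t$ unrooted trees, in $2^{O(k)}(nt)^{O(1)}$ time. Our main result is that it can be solved in $2^{o(k)}(nt)^{O(1)}$ time if and only if 3-SAT on $N$ variables can be solved in $2^{o(N)}$ time, that is, if and only if the Exponential Time Hypothesis fails. Manuscripts released in 2026 by OpenAI and Anthropic report such algorithms for 3-SAT; see Kundu et al.~\cite{KPSXZ} for an account. We have not checked these manuscripts, and none of our proofs uses them. If they are correct, then every base $c>1$ is achievable for all the distances above, including the soft SPR distance of~\cite{WBZ}.

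Kundu et al.~\cite{KPSXZ} transfer faster SAT algorithms to many parameterized problems, among them the deletion of $k$ taxa to make trees agree, which is a hitting set problem with sets of bounded size. They also show that the transfer is not automatic: for Connected Vertex Cover it would imply $\mathrm{FPT}=\mathrm{W}[1]$. Our problem poses two difficulties. First, $n$ may be far larger than $k$, and no kernel is known. Second, a solution is not described by $k$ edges of an input tree, since it also has to choose resolutions of the multifurcations.

We address both by placing the taxa in a hypercube, where an agreement forest becomes a perfect phylogenetic forest in the sense of Wu and Gusfield~\cite{WG}. Using iterative compression~\cite{RSV}, we may assume that we know a forest with $k+1$ components. We show that a small amount of guessing confines all changes to $O(k)$ of its edges. A second amount of guessing yields $O(k)$ candidates for the new nodes and edges. This second step combines the container method of Kleitman and Winston~\cite{KW} with a new simplification that reroutes candidates through common centres.

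Section~\ref{sec:prelim} fixes notation and introduces the hypercube formulation. Section~\ref{sec:structure} proves the structural results, and Section~\ref{sec:alg} turns them into algorithms. Section~\ref{sec:concl} lists open problems. Two routine proofs appear in Section~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

An \emph{$X$-tree} is a tree without nodes of degree two whose nodes of degree one are the $n$ \emph{taxa} in $X$. One taxon $\rho$ is distinguished. In the \emph{rooted case}, $\rho$ is the root, as in~\cite{WBZ}. In the \emph{unrooted case}, it is arbitrary. For $A\subseteq X$, $T(A)$ is the smallest subtree of $T$ containing $A$. The tree $T|A$ is obtained from $T(A)$ by suppressing unlabelled nodes with one child (rooted case) or of degree two (unrooted case). A \emph{resolution} of a tree is a tree from which it can be obtained by contracting internal edges.

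An \emph{agreement forest} of $X$-trees $T_1,\dots,T_t$ is a partition of $X$ into \emph{components} such that
\begin{enumerate}[label=(\arabic*)]
\item for each $i$, the subtrees $T_i(A)$ of the components $A$ are edge-disjoint, and
\item for each component $A$, the trees $T_1|A,\dots,T_t|A$ have a common binary resolution.
\end{enumerate}
Subtrees that share a node but no edge can be separated by resolving that node. So this is the same as a forest that can be cut out of a binary resolution of every $T_i$, which is the definition in~\cite{WBZ}. Throughout, $k\le n$ is the number of components allowed.

We call the edges of $T_1,\dots,T_t$ \emph{characters}, and sets of characters \emph{points}. We identify a taxon $x$ with the set of edges on the paths from $\rho$ to $x$ in the $t$ trees. A character \emph{varies} on a set $S$ of points if it belongs to some but not all of them, and $\var(S)$ is the set of such characters. The \emph{majority} $\maj(x,y,z)$ consists of the characters in at least two of $x,y,z$.

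The \emph{label} of an edge between points $u$ and $v$ is the symmetric difference $u\sd v$. From now on, a \emph{forest} is a graph on distinct points whose edges have pairwise disjoint labels. Such a graph is acyclic, because each character changes an even number of times around a cycle. A forest is \emph{rooted} if every edge joins a point to a subset of it, called its \emph{parent}, and no node has two parents. The following facts are immediate.

\begin{observation}\label{obs:forest}
In a forest, each character varies on at most one tree. For nodes $u,v,w$ of the same tree, $u\sd v$ is the union of the labels on the path from $u$ to $v$, and $\maj(u,v,w)$ is the node common to the three paths between them.
\end{observation}

An \emph{$X$-forest} is a forest that has all taxa in $X$ among its nodes and, in the rooted case, is rooted. The next lemma is proved in Section~\ref{sec:omitted}.

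\begin{lemma}\label{lem:equiv}
$T_1,\dots,T_t$ have an agreement forest with at most $k$ components if and only if there is an $X$-forest with at most $k$ trees. The taxon sets of the trees of an $X$-forest form an agreement forest.
\end{lemma}

An $X$-forest is \emph{reduced} if every node that is not a taxon has at least two children (rooted case) or degree at least three (unrooted case). Deleting or suppressing offending nodes makes any $X$-forest reduced without increasing its number of trees. A reduced forest has $O(n)$ nodes.

We use two standard facts. The first is Mader's theorem that every graph of average degree at least $8$ has a $3$-connected subgraph~\cite[Theorem~1.4.3]{Diestel}. The second is that a set of size $N$ has at most $(eN/b)^b$ subsets of size at most $b$, for real $0<b\le N$.

\section{The Structure of Agreement Forests}\label{sec:structure}

In this section, $X$ may be any set of taxa. We are given a reduced $X$-forest $G$ with at most $k+1$ trees and seek an $X$-forest with at most $k$ trees. We first locate the edges of $G$ that have to go, and then the nodes and edges that replace them.

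In the unrooted case, we root each tree of $G$ at a taxon. If a character varies on a tree and belongs to its root, we complement that character in all points, which does not change the problem. Thus $G$ is a rooted forest in both cases, and each of its nodes that is not a taxon has at least two children. For a non-root node $v$ of $G$, let $e_v$ be its parent edge and $\lambda(v)$ the label of $e_v$. A node of the same tree meets $\lambda(v)$ if and only if it is at or below $v$, in which case it contains $\lambda(v)$.

\begin{lemma}[Few Lost Edges]\label{lem:lost}
If $F$ is a reduced $X$-forest with at most $k$ trees, then at most $L:=168k$ edges of $G$ are not edges of $F$.
\end{lemma}

\begin{proof}
A \emph{piece} is a nonempty set consisting of the taxa common to a tree of $F$ and a tree of $G$. Let $h$ be the number of pieces. We first show that $h<4(2k+1)\le12k$.

View the pieces as the edges of a bipartite graph on the trees of $F$ and $G$. If $h\ge4(2k+1)$, this graph has a $3$-connected subgraph $H$. Choose one taxon from each edge of $H$. A character varies on at most one tree of $F$ and one tree of $G$, and $H$ stays connected when these are removed. So the character has the same value on all chosen taxa, except possibly the one on the edge between the removed trees. Hence all triples of distinct chosen taxa have the same majority. Each tree of $G$ in $H$ contains three chosen taxa and therefore has this majority as a node. This is impossible, as $H$ contains more than one tree of $G$.

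For a piece $Y$, let $G(Y)$ be the smallest subtree of $G$ containing $Y$, and call its highest node the \emph{top} of $Y$. These subtrees are edge-disjoint, since a character in the label of a shared edge would vary on two trees of $F$. Call an edge \emph{uncovered} if it lies in none of them. The lower end of an uncovered edge is either a top or has at least two child edges, all uncovered. So there are at most $2h$ uncovered edges.

Call a pair $(v,Y)$ \emph{plain in $G$} if $v\notin Y$ and $v$ has degree two in $G(Y)$. In at most $h$ plain pairs, $v$ is the top of $Y$. In the others, $e_v$ lies in $G(Y)$, so $v$ determines $Y$. Such a node $v$ is a taxon of another piece or has a child edge outside $G(Y)$. It is therefore the top of another piece or the upper end of an uncovered edge. Thus at most $4h$ pairs are plain in $G$. The same count applies to $F$, after rooting its trees at taxa in the unrooted case.

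By Observation~\ref{obs:forest}, the non-plain nodes of $G(Y)$ are the majorities of triples of not necessarily distinct taxa of $Y$, and so are the non-plain nodes of $F(Y)$. Let $uv$ be an edge of $G(Y)$ with two non-plain ends. An inner node $w$ of the path from $u$ to $v$ in $F(Y)$ satisfies $\maj(u,w,v)=w$. It must be plain, as otherwise it would also lie between $u$ and $v$ in $G(Y)$. So either $uv$ is an edge of $F$, or we can charge it to a pair that is plain in $F$. No pair is charged twice, since these paths are edge-disjoint. In total, at most $2h+2\cdot4h+4h\le168k$ edges of $G$ are missing from $F$.
\end{proof}

For the rest of this section, suppose that an $X$-forest with at most $k$ trees exists. Fix one, $F$, that shares as many edges with $G$ as possible and, subject to this, has the fewest nodes. An edge of $G$ not in $F$ is \emph{lost}, and an edge of $F$ not in $G$ is \emph{new}. By Lemma~\ref{lem:lost}, at most $L$ edges are lost.

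Nodes of $F$ that are not nodes of $G$ are \emph{Steiner nodes}. By minimality, a Steiner node has degree at least three or, in the rooted case, is a root with exactly two children. We call the latter a \emph{peak}. Group the new edges into \emph{patches} by putting edges that share a Steiner node into the same patch. A patch is a tree whose inner nodes are Steiner nodes. Its leaves are nodes of $G$, which we call its \emph{ports}. A \emph{link} is a pair of ports of the same patch.

For nodes $p,q$ of $G$, let $D(p,q)$ be the set of edges of $G$ whose labels meet $p\sd q$. Note that $D(p,r)\subseteq D(p,q)\cup D(q,r)$.

\begin{lemma}[Exchanges]\label{lem:exchange}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every link $\{p,q\}$, all edges in $D(p,q)$ are lost.
\item If $e_v$ is lost and $v$ is a node of $F$, then $v$ is a port or $e_v\in D(p,q)$ for some link $\{p,q\}$.
\item Let $p$ be a port of a patch and not a root of $G$. Then this patch has ports $p^*$ and $q$ such that $p^*$ is at or below $p$ in $G$, $q$ lies in another tree of $G$, and $q$ meets $\lambda(p^*)$.
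\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $p\sd q$ is a union of labels of new edges, which are disjoint from the labels of the common edges.

(ii) Every new edge lies on the path between two ports of its patch. So if both alternatives fail, $v$ has no new edge and $\lambda(v)$ meets no label of $F$. In the rooted case, $v$ then has no parent in $F$. We can add $e_v$ to $F$, together with its upper end if necessary, without increasing the number of trees. This contradicts the choice of $F$.

(iii) Among the ports of the patch at or below $p$ in $G$, let $p^*$ be a lowest one. Let $z$ be its neighbour in the patch and $u$ its parent in $G$. We claim that $z$ meets $\lambda(p^*)$. Otherwise the label of the new edge $zp^*$ contains $\lambda(p^*)$, and we can replace this edge by $zu$ and $up^*$. In the rooted case, $z\subsetneq u\subsetneq p^*$, and we omit $zu$ if $u$ was already a node of $F$. The result is an $X$-forest with no more trees and with one more edge of $G$, a contradiction.

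So let $c\in z\cap\lambda(p^*)$. Some port $q\ne p^*$ of the patch contains $c$. If $z$ is a port, take $q=z$. If $z$ is a peak, take a port below its other child. Otherwise $z$ has two branches in the patch that avoid $p^*$, and $c$ does not change in one of them. If $q$ were in the same tree of $G$ as $p^*$, it would be below $p^*$, contrary to the choice of $p^*$.
\end{proof}

For a set $U$ of edges of $G$, let $d_U(p,q)=|D(p,q)\setminus U|$. Call a non-root node $p$ of $G$ \emph{$(U,s)$-tight} if some node $q$ in another tree of $G$ meets $\lambda(p)$ and has $d_U(p,q)\le s$. Let $P(U,s)$ consist of the roots of $G$ and of all nodes $p$ for which some $(U,s)$-tight node $p^*$ at or below $p$ has $d_U(p,p^*)\le s$. This set does not depend on $F$ and can be computed in polynomial time.

\begin{lemma}[Few Ports]\label{lem:ports}
If $|U|\le4L$ and $s\ge1$, then $|P(U,s)|=O(ks^2)$. If $d_U(p,q)\le s$ for every link, then $P(U,s)$ contains all ports.
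\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem:exchange}(iii). For the first, call two trees of $G$ adjacent if they contain nodes $a,b$ with $d_U(a,b)\le s$. Take a spanning forest of this adjacency graph and fix such a \emph{witness pair} for each of its at most $k$ edges. Let $Z$ be the union of $U$ and the sets $D(a,b)$ of the witness pairs. Then $|Z|\le4L+ks$.

Let $p$ be tight because of $q$, suppose $e_p\notin Z$, and let $B$ be the tree containing $p$. Follow the spanning forest from the tree of $q$ until it enters $B$ at a witness node $a$. This takes us from $q$ to $a$ by moves inside trees other than $B$ and by moves across witness pairs. No such move changes a character in the label of an edge of $B$ outside $Z$. So $q$ and $a$ agree on all these labels.

In particular, $a$ meets $\lambda(p)$, so $a$ is at or below $p$. The label of each edge outside $Z$ between $a$ and $p$ is contained in $a$, hence in $q$, and is disjoint from $p$. There are thus at most $s$ such edges, and $e_p$ is among the first $s+1$ edges outside $Z$ above $a$. Hence there are at most $|Z|+2k(s+1)=O(ks)$ tight nodes.

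Finally, for every non-root $p\in P(U,s)$, the edge $e_p$ is in $U$ or among the first $s+1$ edges outside $U$ above a tight node.
\end{proof}

We can now locate the lost edges. Guessing a link would cost about $\log k$ bits, which is too much. Instead, we guess only the \emph{set} of ports of the long links and leave their pairing undetermined.

\begin{theorem}\label{thm:window}
Let $s_0\ge2$ be a power of two. Given $G$, we can list $2^{O(k\log s_0/s_0)}$ sets of $O(ks_0^3)$ edges of $G$ each, in time polynomial per set, such that one of them contains all lost edges and the edge $e_p$ for every port $p$ that is not a root of $G$.
\end{theorem}

\begin{proof}
For a set $S$ of nodes of $G$, let $U[S,s]$ be the union of the sets $D(p,q)\setminus U$ over all $p,q\in S$ with $d_U(p,q)\le s$. These pairs form a graph on $S$, and the pairs in a spanning forest of this graph give the same union. Hence
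\begin{equation}\label{eq:span}
|U[S,s]|\le s|S|.
\end{equation}

Start with $U=\emptyset$ and with $s$ the least power of two that is at least $\max(L,s_0)$. While $s>s_0$, branch over all sets $S\subseteq P(U,s)$ with $|S|\le4L/s$, add $U[S,s]$ to $U$, and halve $s$. Abandon a branch if $|U|>4L$. By Lemma~\ref{lem:ports}, round $s$ has $2^{O(k\log s/s)}$ branches. The product over all rounds is $2^{O(k\log s_0/s_0)}$.

We claim that some branch maintains the following invariant: every link has $d_U\le s$, and at least a quarter of the edges in $U$ are lost. The second part implies $|U|\le4L$. The invariant holds initially by Lemma~\ref{lem:exchange}(i).

In round $s$, choose links greedily as long as some link $\{p,q\}$ has more than $s/2$ edges of $D(p,q)$ outside $U$ and outside the $D$-sets of the links already chosen. These edges are lost, so the number $j$ of chosen links is at most $2L/s$. By Lemma~\ref{lem:ports}, their ports form one of the sets $S$ we try. By~\eqref{eq:span}, this choice adds at most $2js$ edges to $U$, of which at least $js/2$ are lost. Afterwards every link has $d_U\le s/2$. This proves the claim.

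At the end of a branch, let $P=P(U,s_0)$. Let $W$ consist of $U$, $U[P,s_0]$, and the edges $e_p$ of the non-root nodes $p\in P$. Then, working upwards, add $e_v$ to $W$ whenever $v$ is not a taxon and all its child edges are in $W$. Such nodes have at least two children, so this at most doubles $W$. We output $W$, which has size $O(ks_0^3)$ by Lemma~\ref{lem:ports} and~\eqref{eq:span}.

On the branch above, $P$ contains all ports, and $W$ contains $D(p,q)$ for all links. Let $e_v$ be lost. If $v$ is a node of $F$, then $e_v\in W$ by Lemma~\ref{lem:exchange}(ii). Otherwise $v$ is not a taxon and all its child edges are lost, so $e_v\in W$ by induction.
\end{proof}

It remains to find the Steiner nodes and the new edges. An \emph{item} is a set of two or three points. Two items $\sigma,\tau$ \emph{clash} if $\var(\sigma)\cap\var(\tau)\ne\emptyset$. In particular, every item clashes with itself. A family is \emph{clash-free} if no two distinct members clash. The new edges form a clash-free family. The Steiner nodes are described by a bounded number of such families.

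\begin{lemma}[Tripods]\label{lem:tripods}
There are $13$ clash-free families of triples of ports such that every Steiner node other than a peak is the majority of a triple in one of them.
\end{lemma}

\begin{proof}
Orient each patch as in $F$ in the rooted case, and away from one of its ports in the unrooted case. Order the children of each Steiner node; there are at least two. For a child $v$ of a Steiner node, let $Q(v)$ be the following path. It goes from the parent of $v$ to $v$. If $v$ is a Steiner node, it continues to the last child of $v$ and then through first children down to a port. Each edge is the first edge of at most one such path and a later edge of at most one. Indeed, in the latter case $v$ is found by climbing from the lower end of the edge to the first node that is not a first child, and taking its parent.

For a Steiner node $z$ that is not a peak, choose three of its edges and extend each to a port. For the edge to a child $v$, use $Q(v)$. For the parent edge, stop if the parent is a port, and otherwise continue along $Q(z')$, where $z'$ is the sibling that follows $z$ cyclically. The resulting \emph{tripod} ends in three ports with majority $z$. Each path $Q(v)$ is used by at most two tripods, and each edge is used at most once more as a parent edge. So each edge lies in at most five tripods.

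Process the tripods of a patch by increasing depth of their highest nodes. If a tripod shares an edge with an earlier one, then the earlier one contains one of the at most three edges of the later one at its highest node. So each tripod shares edges with at most $12$ earlier ones, and we can colour the tripods with $13$ colours so that those of the same colour are edge-disjoint. The triples of edge-disjoint tripods do not clash.
\end{proof}

One might hope that every clash-free family on $m$ points lies in one of a few families of size $O(m)$. This is false: if each point differs from a common centre in its own set of characters, then every matching is clash-free. In this example, however, all matchings can be routed through the centre. We show that such rerouting is all that is needed.

Fix a point $o$. Call distinct points $x,y$ \emph{close} if $(x\sd o)\cap(y\sd o)\ne\emptyset$. If an item $\tau$ is disconnected under closeness, \emph{splitting $\tau$ at $o$} replaces it by the items $C\cup\{o\}$, where $C\ne\{o\}$ ranges over its connected components. A \emph{refinement} of a family is the result of any sequence of splits at any points.

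\begin{observation}\label{obs:refine}
Let $\mathcal S'$ be a refinement of a clash-free family $\mathcal S$. Then $\mathcal S'$ is clash-free. Each pair $\{a,b\}\in\mathcal S$ is replaced by the edges of a path from $a$ to $b$ whose labels partition $a\sd b$. The majority of each triple in $\mathcal S$ is a point of an item of $\mathcal S'$ or the majority of a triple in $\mathcal S'$.
\end{observation}

\begin{proof}
The sets $\var(C\cup\{o\})=\bigcup_{x\in C}(x\sd o)$ partition $\var(\tau)$, and every point of $\tau$ remains in some item. This gives the first two claims. If a triple has components $\{x,y\}$ and $\{w\}$, its majority is $\maj(x,y,o)$. If it has three components, its majority is $o$.
\end{proof}

\begin{theorem}\label{thm:container}
There is a constant $\Delta_0$ with the following property. Given a set $V$ of points and $\Delta\ge\Delta_0$, we can list $2^{O(|V|\Delta^{-1/4})}$ families of $O(\Delta|V|)$ items each, in time polynomial per family, such that every clash-free family of items on $V$ has a refinement contained in one of them.
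\end{theorem}

\begin{proof}
Let $m=2|V|$. We maintain a set of at most $m$ points, initially $V$, a family $\mathcal R$ of undecided items, initially all items on $V$, and a family of accepted items, initially empty. Let $j\ge0$ be minimal with $2^j\Delta\ge m^2$. We run phases $\delta=2^j\Delta,2^{j-1}\Delta,\dots,2\Delta$. Phase $\delta$ starts with $|\mathcal R|\le\delta m$ and ends with $|\mathcal R|\le\delta m/2$. After the last phase, we output $\mathcal R$ together with the accepted items.

Consider phase $\delta$, and let $\gamma=\delta^{1/3}$. As $\Delta_0\le\delta<2m^2$, choosing $\Delta_0$ large ensures that $\gamma$ is large and $8\gamma\le m$.

\emph{Branching.} While some $\tau\in\mathcal R$ clashes with at least $\delta\gamma$ items of $\mathcal R$, take the first such $\tau$ and branch. Either delete $\tau$, or accept it and delete from $\mathcal R$ all items that clash with it. There are at most $\delta m$ steps, and at most $m/\gamma$ of them accept. So the phase has at most $(e\delta\gamma)^{m/\gamma}=2^{O(m\delta^{-1/4})}$ outcomes. Afterwards each item clashes with fewer than $\delta\gamma$ items of $\mathcal R$. In particular, each character varies on fewer than $\delta\gamma$ of them.

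\emph{Partitioning.} Start with all points in one part. While some character is present in at least $8\gamma$ points of a part and absent from at least $8\gamma$ points of it, divide the part according to this character. We obtain at most $m/(8\gamma)$ parts. Each division separates the points of fewer than $\delta\gamma$ items. So all but at most $\delta m/8$ items of $\mathcal R$ lie within a part. Call these \emph{internal}.

Give each part a \emph{centre} $o$ that agrees with the majority of the part on every character, breaking ties arbitrarily. For each character, fewer than $8\gamma$ points of the part differ from $o$. Closeness within a part refers to its centre. Call a point \emph{rich} if it lies in at least $\delta/8$ internal items. At most $\delta m/8$ internal items contain a point that is not rich.

We claim that a rich point is close to fewer than $96\gamma$ rich points of its part. Let $y$ be rich and $c\in y\sd o$. If $c$ does not vary on an internal item containing $y$, then all points of this item differ from $o$ in $c$. There are at most $64\gamma^2\le\delta/16$ such items. So $c$ varies on at least half of the internal items containing $y$, and thus on at least $\delta/16$ of them.

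Now let the rich point $x$ be close to rich points $y_1,\dots,y_r$, and choose $c_i\in(x\sd o)\cap(y_i\sd o)$. Each $c_i$ varies on at least half of the internal items containing $x$. By averaging, one of these items has $c_i$ varying on it for at least $r/2$ indices $i$. This item clashes with at least $(r/2)(\delta/16)/3$ items, as an item contains at most three of the $y_i$. Hence $r\delta/96<\delta\gamma$, which proves the claim.

\emph{Simplifying.} Add the centres to the point set. Split every internal item that consists of rich points and is disconnected under closeness at the centre of its part. Each internal item of rich points has now become one or more items of the form $C$ or $C\cup\{o\}$, where $C$ is a connected set of at most three rich points. By the claim, there are only $O(\gamma^2m)$ distinct items of this form. Thus
\[
|\mathcal R|\le\delta m/8+\delta m/8+O(\delta^{2/3}m)\le\delta m/2 .
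\]

This completes the phase. Summing geometric series over all phases shows that we add at most $m/2$ centres, accept at most $m$ items, and have $2^{O(m\Delta^{-1/4})}$ outcomes.

Finally, let $\mathcal S$ be clash-free. We follow the branch on which each member of a current refinement of $\mathcal S$ is accepted or undecided. At a branching step, accept $\tau$ exactly when it belongs to this refinement. No other member is deleted, because the refinement is clash-free. Simplifying only refines it further.
\end{proof}

\section{MAF Algorithms}\label{sec:alg}

Our algorithm inserts the taxa one at a time and maintains a forest with at most $k$ trees for the taxa inserted so far. To insert a taxon, it adds it as an isolated node, unless it is already a node, and reduces the forest. This gives a forest $G$ with at most $k+1$ trees. It then calls the procedure $\textsc{Compress}(G,k,g)$ below, in which $X$ denotes the taxa inserted so far. If this call fails, the answer is ``no'', because a forest for all taxa is also one for $X$.

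The parameter $g$ trades the number of SAT instances against their size. We round it up to a power of two that is at least $\max(2,\Delta_0)$. Steps 1--3 each loop over all the choices they list.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item (Locate the lost edges) Choose a set $W$ listed by Theorem~\ref{thm:window} for $s_0=g^2$. Let $G_0$ be the forest formed by the taxa and the edges of $G$ outside $W$. Let $V_1$ consist of the roots of $G$ and the ends of the edges in $W$.

\item (Locate the Steiner nodes) Choose $13$ families listed by Theorem~\ref{thm:container} for $V_1$ and $\Delta=g^{28}$. Let $V_2$ consist of $V_1$, the points of all items in these families, and the majorities of all their triples.

\item (Locate the new edges) Choose a family listed by Theorem~\ref{thm:container} for $V_2$ and $\Delta=g^{140}$. Let $\Gamma$ be the graph formed by the nodes in $V_1$, the edges in $W$, and the pairs in this family. Delete every edge of $\Gamma$ whose label meets a label of $G_0$.

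\item (Solve) Use a 3-SAT solver to search for a \emph{certificate} in $\Gamma$.
\begin{enumerate}[label=4.\arabic*.,leftmargin=*]
\item In the unrooted case, a certificate is a set $A$ of edges of $\Gamma$ with pairwise disjoint labels whose addition to $G_0$ leaves at most $k$ trees.
\item In the rooted case, it consists of disjoint edge sets $A,J$ and a node set $R$ of $\Gamma$. Writing $O$ for the set of nodes of odd degree in $J$, we require the following.
\begin{enumerate}[label=(\alph*)]
\item The edges in $A\cup J$ have pairwise disjoint labels, and each edge in $A$ joins a point to a subset of it.
\item Every root of $G_0$ and every smaller end of an edge in $A$ lies in $R\cup O$ or is the larger end of an edge of $G_0$ or $A$.
\item $|R|+|O|/2\le k$.
\end{enumerate}
\end{enumerate}
If a certificate exists, return the forest constructed from it in Lemma~\ref{lem:correct}. If no choice in Steps 1--3 leads to a certificate, fail.
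\end{enumerate}

The set $J$ accounts for the peaks. Its odd nodes can be joined in pairs under common roots, and the certificate does not have to say which node is paired with which.

\begin{theorem}\label{thm:reduction}
Let $T_1,\dots,T_t$ be $X$-trees of arbitrary degrees, all rooted or all unrooted, and let $k,g\ge1$. We can find an agreement forest with at most $k$ components, or decide that none exists, deterministically in $2^{O(k/g)}(ntg)^{O(1)}$ time, using an oracle for 3-SAT on formulas with $O(g^{174}k)$ variables. All implied constants are absolute.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:equiv} and from Lemma~\ref{lem:correct} below. We bound the resources here.

Step~1 has $2^{O(k\log g/g^2)}$ choices and gives $|V_1|=O(g^6k)$. Step~2 therefore has $2^{O(g^6k/g^7)}$ choices and gives $|V_2|=O(g^{34}k)$. Step~3 has $2^{O(g^{34}k/g^{35})}$ choices, and $\Gamma$ has $O(g^{174}k)$ nodes and edges. So each of the $n$ calls to \textsc{Compress} reaches Step~4 at most $2^{O(k/g)}$ times.

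To encode a certificate, use one variable for each possible member of $A$, $J$ or $R$. Disjointness of labels and condition~(a) are expressed by clauses with at most two literals and need no further variables. In Case~4.1, the resulting number of trees is the number of trees of $G_0$, plus the number of ends of edges in $A$ that are not nodes of $G_0$, minus $|A|$. In Case~4.2, all roots of $G_0$ are in $V_1$ and thus are nodes of $\Gamma$. So in both cases the remaining conditions need only disjunctions and parities over the edges at each node of $\Gamma$, and a constant number of counters. They are checked by a circuit of fan-in two whose size is linear in the size of $\Gamma$. One more variable per gate gives a 3-CNF formula with $O(g^{174}k)$ variables. A satisfying assignment can be found by fixing the variables one at a time.
\end{proof}

\begin{lemma}\label{lem:correct}
$\textsc{Compress}(G,k,g)$ finds a certificate if and only if there is an $X$-forest with at most $k$ trees. Such a forest can be computed from a certificate in polynomial time.
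\end{lemma}

\begin{proof}
Suppose we have a certificate. In the unrooted case, adding $A$ to $G_0$ gives the forest. In the rooted case, pair up the nodes in $O$ by edge-disjoint paths in $J$, which is possible for the odd nodes of any graph. For each pair $\{a,b\}$, add the point $a\cap b$ and join it to each of $a$ and $b$ from which it differs. The labels of these edges partition $a\sd b$, which is the union of the labels on the path for this pair. So these edges, together with those of $G_0$ and $A$, have pairwise disjoint labels. By~(b), each node of the resulting graph has a smaller neighbour, lies in $R$, or is one of the points $a\cap b$. Keeping only one parent for each node gives a rooted $X$-forest, which has at most $k$ roots by~(c).

Conversely, suppose there is an $X$-forest with at most $k$ trees, and let $F$ be the one fixed in Section~\ref{sec:structure}. By Theorem~\ref{thm:window}, for some choice in Step~1, $G_0$ is a subgraph of $F$ and $V_1$ contains all ports. By Lemma~\ref{lem:tripods}, Theorem~\ref{thm:container} and Observation~\ref{obs:refine}, for some choice in Step~2, $V_2$ also contains all Steiner nodes other than the peaks.

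Let $\mathcal S$ consist of the new edges not incident to a peak and, for each peak, the pair of its children. This is a clash-free family on $V_2$. For some choice in Step~3, the chosen family contains a refinement of $\mathcal S$, and hence a path for each pair in $\mathcal S$. The edges of these paths, the edges of $F$ in $W$, and the edges of $G_0$ have pairwise disjoint labels. In particular, Step~3 deletes none of the first two kinds. Let $J$ be the union of the paths for the peaks. Let $A$ consist of the other paths and the edges of $F$ in $W$.

In the unrooted case, there are no peaks. Adding $A$ to $G_0$ connects all nodes that are connected in $F$, and each resulting tree contains a node of $F$. So $A$ is a certificate.

In the rooted case, the path that replaces an edge from $u$ to $v\supsetneq u$ changes only characters of $v\setminus u$, each once. It is therefore increasing, and (a) holds. The set $O$ consists of the children of the peaks. Let $R$ be the set of roots of $F$ that are nodes of $\Gamma$ and not peaks. Then (c) holds. A node to which (b) applies is either an inner node of an increasing path in $A$ or a node of $F$ other than a peak. In the latter case, it lies in $R$, lies in $O$, or has a parent edge in $F$ that is in $G_0$, is in $A$, or was replaced by a path in $A$. So (b) holds as well.
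\end{proof}

\begin{theorem}\label{thm:main}
Consider the problem of finding an agreement forest with at most $k$ components, if one exists, of $t$ rooted or $t$ unrooted $X$-trees with soft multifurcations, where $t$ is part of the input.
\begin{enumerate}[label=(\roman*)]
\item It can be solved in $2^{O(k)}(nt)^{O(1)}$ time.
\item If 3-SAT on $N$ variables can be solved in $2^{o(N)}$ time, then it can be solved in $2^{o(k)}(nt)^{O(1)}$ time. Conversely, such an algorithm for rooted trees implies such an algorithm for 3-SAT.
\item If 3-SAT can be solved in $2^{O(N\log\log N/\sqrt{\log N})}$ time, then it can be solved in $2^{O(k/(\log k)^{1/400})}(nt)^{O(1)}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $g=1$ in Theorem~\ref{thm:reduction} and solve the formulas by exhaustive search.

For (ii), each fixed $g$ gives running time $2^{O(k/g)+o(k)}(nt)^{O(1)}$, where the constant in $O(k/g)$ does not depend on $g$. Run the algorithm for $g=1,\dots,k$ in parallel and stop when the first run finishes. The converse is proved in Section~\ref{sec:omitted}.

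For (iii), take $g=\lceil(\log k)^{1/400}\rceil$. Then $N=O(k(\log k)^{0.435})$, so $N\log\log N/\sqrt{\log N}=O(k/g)$.
\end{proof}

The premise of (iii) is the case $d=3$ of the Quantitative $d$-SAT Assumption of~\cite{KPSXZ}. For $t=2$, trying $k=1,2,\dots$ shows that the three running times also apply to computing the rooted SPR distance, the soft SPR distance of~\cite{WBZ}, and the TBR distance.

\section{Conclusions}\label{sec:concl}

We showed that MAFs of any number of multifurcating trees can be computed in single-exponential parameterized time, and that subexponential time is possible exactly when it is possible for 3-SAT. The constants in our reduction are very large. In particular, the unconditional algorithm does not improve on the known bases for two trees, and the subexponential bounds depend on a subexponential algorithm for 3-SAT. A practical algorithm for many trees with soft multifurcations is still needed, and the few lost edges guaranteed by Lemma~\ref{lem:lost} may be a useful starting point.

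Two theoretical questions remain. Theorem~\ref{thm:window} confines the changes to few edges only after guessing, so it does not give a polynomial kernel. It would be interesting to know whether one exists. The other question concerns the hybridization number of two trees, which requires an \emph{acyclic} agreement forest. Our exchanges may create cycles, and we do not know how to express acyclicity with a linear number of variables. We leave open whether subexponential algorithms for 3-SAT carry over to this problem.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Lemma~\ref{lem:equiv}}

An edge of $T_i$ lies in $T_i(A)$ if and only if, as a character, it varies on $A$. So condition~(1) says that each character varies on at most one component. The splits of $T_i|A$ are the bipartitions of $A$ induced by the characters of $T_i$ that vary on $A$. In the rooted case, the taxa of $A$ that contain such a character form the corresponding cluster.

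Consider an $X$-forest, and let the components be the nonempty taxon sets of its trees. Condition~(1) holds by Observation~\ref{obs:forest}. Each character that varies on a component $A$ divides $A$ in the same way as one edge of the tree containing $A$. In the rooted case, the taxa that contain it are those below this edge. So the splits of all trees $T_i|A$ are pairwise compatible and, in the rooted case, their clusters are pairwise nested or disjoint. This gives condition~(2).

Conversely, consider an agreement forest, and let $R_A$ be a common binary resolution for the component $A$. We assign a point to each node of $R_A$. A character that is constant on $A$ keeps this value at all nodes. A character that varies on $A$ corresponds to an edge of $R_A$, and we put it into the nodes on the side of this edge whose taxa contain it. In the rooted case, this is the lower side.

Every taxon is assigned its own point. By~(1), each character changes along at most one edge of all the trees $R_A$ together. Identify nodes with equal points and discard edges with equal ends. The result is a forest with no more trees than there are components. In the rooted case, keep only one parent for each node. A node without a parent is then the point of the root of some $R_A$, so the bound on the number of trees still holds. \qed

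\subsection{The Converse in Theorem~\ref{thm:main}(ii)}

If Vertex Cover with budget $\ell$ can be solved in time $2^{o(\ell)}$ times a polynomial, then 3-SAT can be solved in $2^{o(N)}$ time~\cite{IPZ}. So it suffices to reduce Vertex Cover to our problem with $k=\ell+1$.

Given a graph with at least two vertices, attach a new pendant vertex $v'$ to each vertex $v$. The taxa are all vertices of the extended graph and $\rho$. For each edge $xy$ of the extended graph, create a rooted tree in which $x$ and $y$ form a cherry. This cherry and all other leaves are attached to the child of $\rho$.

Let $C$ be a vertex cover of the original graph. Make each vertex of $C$ a singleton component and put all other taxa into one component. The cherries that remain in this component are the pairs $\{v,v'\}$ with $v\notin C$, which are disjoint. So this is an agreement forest with $|C|+1$ components.

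Conversely, take an agreement forest with at most $\ell+1$ components. Let $C$ be the set of original vertices $v$ such that $\{v\}$ or $\{v'\}$ is a component. The component containing $\rho$ is not counted, so $|C|\le\ell$. If the two leaves of a cherry are in different components, one of them is a singleton, as otherwise both components would use the edge above the cherry. So $C$ covers every original edge $uv$ whose ends are in different components. If $u$ and $v$ are in the same component, then $u'$ is not in it, because no resolution has both $\{u,v\}$ and $\{u,u'\}$ as clusters. Hence $\{u'\}$ is a component and $u\in C$. Thus $C$ is a vertex cover. \qed

\end{document}
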